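# Beyond the Dark Rho: Inclusive Absorption Extends the Reach of Neutrino Telescopes to Strongly-Interacting Dark Sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confining dark sector coupled to neutrinos makes the cosmic neutrino background absorb ultra-high-energy neutrinos. A recent forecast kept only the dark rho resonance and found that IceCube-Gen2 Radio can probe ${\rm BR}(\rho_D\to\nu\bar\nu)$ down to $4.7\times10^{-7}$. We derive the inclusive absorption in the same model. For a mediator at least four times heavier than the rho, the rho accounts for less than 2% of it. At fixed branching ratio, the optical depth contains a copy of the rho feature at higher energy, about 100 times deeper for a mediator-to-rho mass ratio of 5 and 400 times deeper for a ratio of 10. We also derive a bound on the surviving flux that is uniform in the dark gauge coupling. For a 100 MeV rho and ten expected events in one energy bin, it gives a $2\sigma$ reach of $5\times10^{-9}$ for a 1 GeV mediator, and $1\times10^{-8}$ for any heavier one.

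## Introduction

Dark matter may be a bound state of a new confining force. In the strongly-interacting massive particle (SIMP) scenario it is the dark pion $\pi_D$, the lightest hadron of a QCD-like dark sector (DS) [1]. Such a sector is difficult to test if it communicates mainly with neutrinos. Macias Cruz, Cappiello, Dev and Kulkarni [2] recently proposed a test: cosmogenic neutrinos can annihilate on the cosmic neutrino background (C$\nu$B) into the dark rho meson $\rho_D$. For the standard relic density, their best projected sensitivity at IceCube-Gen2 Radio is ${\rm BR}(\rho_D\to\nu\bar\nu)\simeq4.7\times10^{-7}$. To our knowledge this is the only such forecast.

In this work we improve that reach by one to two orders of magnitude or more, without adding anything to the model. The rho couples to neutrinos only through the dark quark current, and that current also creates multi-hadron states. Once the branching ratio and the masses are given, the rate for those states is fixed, and it is much larger than the rate for the rho.

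Absorption on the C$\nu$B has been studied for the $Z$ boson [3,4], for Standard Model mesons [5], and for light elementary mediators [6–11], including one that decays invisibly [12]. Mediators with continuous spectra appear in Refs. [13,14]. The inclusive spectrum of a SIMP sector, with its resonances, continuum and mediator peak, was worked out for lepton colliders in Ref. [15]; see also Ref. [16]. We take the description by a current correlator from that literature, and we do not claim the existence of a mediator line as new.

Our two main results tie the inclusive signal to the rho branching ratio. (i) The optical depth is bounded below by a shifted and magnified copy of the one used in Ref. [2]. (ii) The surviving flux obeys an explicit upper bound, which gives an absolute reach even when the mediator is too heavy to be produced. All numbers below come from closed forms or one-dimensional quadratures done by hand. No simulation is used.

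## Dark Sector Model

We use the model of Ref. [2]: three dark colors, three dark flavors, and a $Z'$ of mass $M$ with flavor-universal neutrino couplings,

$$\mathcal L\supset Z'_\mu\Big(g_\nu\sum_i\bar\nu_i\gamma^\mu P_L\nu_i+g_DJ^\mu\Big),\qquad J^\mu=\bar q\gamma^\mu Qq. \tag{1}$$

We normalize the traceless part $T$ of the charge matrix $Q$ by $2\,{\rm Tr}\,T^2=1$, and define $G=g_\nu g_D/M^2$.

Write $m$ for the rho mass and $\gamma_\rho=\Gamma_{\rho_D}/m$. As in Ref. [2],

$$\gamma_\rho=\frac{6^2}{48\pi}\left(1-\frac{4m_{\pi_D}^2}{m^2}\right)^{3/2}.$$

Numerical values refer to the benchmark $\xi=m_{\pi_D}/f_{\pi_D}=0.5$ of that paper, for which $m=15.7\,m_{\pi_D}$ and $\gamma_\rho=0.233$.

The rho decay constant is defined by $\langle0|J^\mu|\rho_D\rangle=\epsilon^\mu m^2/g_V$. We take the QCD value $g_V=5$, which follows from $\Gamma(\rho\to e^+e^-)=7.0$ keV. The alternative choice $g_V=g_{\rho\pi\pi}=6$ would improve our reach by a further factor of 1.4.

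Exchange of the $Z'$ gives the rho a neutrino coupling $g_{\rm eff}=g_\nu g_Dm^2/[g_V(M^2-m^2)]$ and a width $g_{\rm eff}^2m/24\pi$ per flavor. The branching ratio per flavor is therefore

$$B=\frac{G^2m^4}{24\pi\gamma_\rho g_V^2}\left(\frac{\lambda}{\lambda-1}\right)^2,\qquad\lambda\equiv\frac{M^2}{m^2}. \tag{2}$$

This is leading order in the mixing. Corrections are a few percent for $M\ge4m$.

We make three assumptions.

**(A)** For $s\ge3m^2$, the current correlator is given by the parton model, with $R$-ratio $R_\infty=3\,{\rm Tr}\,Q^2\ge3/2$. This is the usual quark–hadron duality [17]. In QCD the measured vector spectral function reaches the parton level near $3m_\rho^2$ and then oscillates about the perturbative prediction [18]. We drop the leading radiative correction, which is positive.

**(B)** The $Z'$ is perturbative and decays mainly to the DS:

$$\gamma\equiv\frac{g_D^2R_\infty}{12\pi}\le\frac14,\qquad g_\nu\ll g_D.$$

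For $R_\infty=3/2$ the first condition is $g_D\le2.5$. Neutrino regeneration is of relative order $g_\nu^2/g_D^2$ and is neglected.

**(C)** The dark hadrons end up as stable, undetected particles.

## Dark Rho Resonance and Continuum

Define the line shape

$$\phi_\gamma(u)=\frac{u}{(1-u)^2+\gamma^2u^2}. \tag{3}$$

The Breit–Wigner cross section used in Ref. [2] is then

$$\sigma_\rho(s)=\frac{48\pi\gamma_\rho^2B}{m^2}\,\phi_{\gamma_\rho}(s/m^2). \tag{4}$$

To include all final states, let $\Pi(s)$ be the correlator of $J^\mu$, with ${\rm Im}\,\Pi=R(s)/12\pi$. The dressed $Z'$ propagator is

$$D(s)^{-1}=M^2-s\,[1+g_D^2\Pi(s)]. \tag{5}$$

The forward $\nu\bar\nu$ amplitude is $2g_\nu^2sD(s)$, so the optical theorem gives

$$\sigma(s)=2g_\nu^2\,{\rm Im}\,D(s)=\frac{g_\nu^2g_D^2}{6\pi}\,s\,R(s)\,|D(s)|^2. \tag{6}$$

As a check, a narrow rho contributes $R=12\pi^2(m^2/g_V^2)\,\delta(s-m^2)$. Equation (6) then gives $2\pi g_{\rm eff}^2\delta(s-m^2)$, which is the narrow-width limit of Eq. (4).

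In the parton region, renormalizing at the scale $M$, we have $\Pi=-(R_\infty/12\pi^2)\ln(-s/M^2)$. With $u=s/M^2$,

$$D^{-1}=M^2\left[1-u+\frac{\gamma}{\pi}u\ln u-i\gamma u\right].$$

The logarithm can only increase $|D|$. For $u<1$ this follows from $0\le-u\ln u\le1-u$. For $u>1$ it follows from $0\le u\ln u\le(u-1)(1+\ln u)$, provided $\ln u\le2\pi/\gamma-1$. That proviso holds for all $u<e^{24}$. In both cases the real part of the bracket has modulus at most $|1-u|$. Hence

$$\sigma(s)\ge\frac{G^2M^2R_\infty}{6\pi}\,\phi_\gamma(s/M^2),\qquad s\ge3m^2. \tag{7}$$

Equations (4) and (7) have the same functional form. Also, $\phi_\gamma\ge\phi_{\gamma_\rho}$ whenever $\gamma\le\gamma_\rho$, which is $g_D\le2.4$ for our benchmark. Eliminating $G$ with Eq. (2), we obtain

$$\sigma(\lambda s)\ge\mathcal G\,\sigma_\rho(s)\qquad\text{for } s\ge3m^2/\lambda, \tag{8}$$

where

$$\mathcal G=\frac{g_V^2R_\infty}{12\pi\gamma_\rho}\,\frac{(\lambda-1)^2}{\lambda}\ \ge\ 4.27\,\frac{(\lambda-1)^2}{\lambda}. \tag{9}$$

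Neither $g_\nu$ nor $g_D$ appears in $\mathcal G$. If $\gamma>\gamma_\rho$, the same argument gives an extra factor $(\gamma_\rho/\gamma)^2$. For $M/m=4$, 5 and 10, the gain is $\mathcal G\simeq60$, 98 and 420.

We also need a bound that survives when $M$ is large. Fix a reference mass $M_*\le M$, set $u=s/M_*^2$, and write $\phi\equiv\phi_{1/4}$. By Eq. (7) and assumption (B),

$$\sigma\ge\frac{G^2}{4\pi}\,\frac{s}{(1-v)^2+v^2/16},\qquad v=\frac{s}{M^2}\in(0,u].$$

The denominator is convex in $v$, so it is largest at $v=0$ or at $v=u$. Therefore

$$\sigma(s)\ge\frac{G^2M_*^2}{4\pi}\,f(u),\qquad f=\begin{cases}\phi(u), & M=M_*,\\ \psi(u)\equiv\min\{u,\phi(u)\}, & \text{any } M\ge M_*.\end{cases} \tag{10}$$

## Cosmic Neutrino Spectrum

We adopt the source evolution and spectrum of Ref. [2]. Let $x=1+z$ and $h(x)=(0.315x^3+0.685)^{1/2}$, with $H_0=67.4$ km s$^{-1}$ Mpc$^{-1}$. The evolution is $F=x^5$ up to $x=2.7$, constant up to $x=3.7$, and proportional to $e^{-x}$ beyond.

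Above 2.5 EeV the neutron-decay component is less than 0.2% of the flux. The remainder is

$$E\,\Phi_0(E)=\frac{c}{H_0}L_\mu E_c\int_1^\infty dx\,w_E(x),\qquad w_E(x)=\frac{F(x)}{x\,h(x)}\,e^{-(xE/E_c)^{0.48}}, \tag{11}$$

with $E_c=14.7$ EeV and $L_\mu=6.1\times10^{-58}$ cm$^{-3}$ s$^{-1}$ sr$^{-1}$ GeV$^{-1}$.

Our bound on the surviving fraction uses only one property of this flux. At each energy, the fractions of neutrinos emitted below $z=0.5,\ 1,\ 1.5,\ 2$ are at most

$$0.08,\quad0.23,\quad0.46,\quad0.72. \tag{12}$$

The End Matter verifies this for $2.5\le E/{\rm EeV}\le40$.

As in Ref. [2], we take $m_1=0.01$ eV and normal ordering, so that $m_2/m_1=1.32$ and $m_3/m_1=5.10$. We assign equal shares of the flux to the three mass eigenstates.

## Neutrino Absorption

For relics at rest, the optical depth of eigenstate $i$ is

$$\tau_i(E,z)=\mathcal N\int_1^{1+z}dx\,q(x)\,\sigma(2m_iEx),\qquad q=\frac{x^2}{h}. \tag{13}$$

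Here $\mathcal N=n_0c/H_0=299\ {\rm GeV}^2$ in natural units, for $n_0=56$ cm$^{-3}$. This is the normalization of Ref. [2]. It applies to Majorana neutrinos; for Dirac neutrinos all optical depths are halved [11].

Let $\tau_i^\rho$ denote Eq. (13) evaluated with $\sigma_\rho$. Inserting Eq. (8) gives our first main result:

$$\boxed{\ \tau_i(\lambda E,z)\ \ge\ \mathcal G\,\tau_i^\rho(E,z)\quad\text{whenever } 2m_iE\ge3m^2/\lambda.\ } \tag{14}$$

It holds for every eigenstate and every source redshift. The weight $q$ is the same on both sides, so it also holds for any neutrino masses and any relic overdensity profile. For $M\ge5m$, the energy condition removes only a low-energy tail on which $\sigma_\rho$ is below 1% of its peak.

A sum rule shows how much absorption the rho alone misses. Evaluating the dispersion relation for $D$ at $s=0$ gives

$$\frac1\pi\int\frac{ds}{s}\,{\rm Im}\,D=D(0)=\frac1{M^2}.$$

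The Landau pole corrects this by a relative amount $(\pi/\gamma)e^{-\pi/\gamma}<10^{-4}$. Equations (6) and (13) then yield

$$\int d\ln E\ \tau_i(E,z)=2\pi\mathcal N\,\frac{g_\nu^2}{M^2}\int_1^{1+z}q\,dx. \tag{15}$$

This is the familiar area of a narrow line [3,4], but here it holds for any dark hadron spectrum. The strong dynamics only redistributes it. In the narrow-width limit the rho carries the fraction

$$\frac{g_{\rm eff}^2/m^2}{g_\nu^2/M^2}=\frac{g_D^2}{g_V^2}\,\frac{\lambda}{(\lambda-1)^2}, \tag{16}$$

which is below 2% for $M\ge4m$.

## IceCube-Gen2 Radio Sensitivity

We follow Ref. [2] in counting events in one bin spanning a factor of four in energy. We also follow it in assuming that the observed count equals the unabsorbed expectation $N$.

Let $S$ be the fraction of events that survive absorption. We call a model excluded at $2\sigma$ if a Poisson variable of mean $NS$ is at least $N$ with probability below 0.0228. This requires $S<S_N$, where [19]

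$$S_3=0.199,\qquad S_{10}=0.472,\qquad S_{30}=0.669.$$

The 95% Feldman–Cousins intervals [20] give the slightly more permissive values $S_3=0.27$ and $S_{10}=0.475$.

Set $M_*=\min(M,1\ {\rm GeV})$ and assume $m\le M_*/4$. We choose the bin

$$E_-\le E\le4E_-,\qquad E_-=10\ {\rm EeV}\times(M_*/{\rm GeV})^2. \tag{17}$$

In this bin $u_i\equiv2m_iE/M_*^2$ runs from $0.2\,m_i/m_1$ to $0.8\,m_i/m_1$. Every collision therefore has $s\ge0.2M_*^2>3m^2$, and Eq. (10) applies:

$$\tau_i\ge y\,I(u_i,z),\qquad y=\frac{\mathcal NG^2M_*^2}{4\pi},\qquad I(u,z)=\int_1^{1+z}dx\,q(x)f(ux). \tag{18}$$

We bound $S$ in three steps.

First, $I$ increases with $z$. By Eq. (12), survival can only increase if we replace the sources by five shells at $z_j=j/2$, for $j=0,\dots,4$, with weights

$$p_j=(0.08,\ 0.15,\ 0.23,\ 0.26,\ 0.28).$$

Second, $I(u,z)$ is unimodal in $\ln u$. Both $\phi$ and $\psi$ are unimodal. In the variable $\ln x$, the kernel is $x^3/h$ restricted to an interval, and it is log-concave because $\ln h$ is convex in $\ln x$. The convolution of a unimodal function with a log-concave one is unimodal [21]. The minimum of $I$ over an energy interval is thus attained at an endpoint.

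Third, we split the bin at $2E_-$ into a lower and an upper half. Let $I^{a}_{ij}$ be a lower bound on $I(u_i,z_j)$ at both endpoints of half $a$, with $I^a_{i0}=0$. These numbers are listed in Table II. Whatever the distribution of events within the bin,

$$S\le\bar S(y)\equiv\max_a\ \frac13\sum_{i=1}^3\sum_{j=0}^4p_j\,e^{-yI^a_{ij}}. \tag{19}$$

The function $\bar S$ is decreasing. If $\bar S(y_N)<S_N$, then every $y\ge y_N$ is excluded. Converting to $B$ with Eq. (2) gives our second main result: the test excludes all

$$\boxed{\ B\ \ge\ 9.6\times10^{-9}\ y_N\left(\frac{m}{100\ {\rm MeV}}\right)^4\left(\frac{1\ {\rm GeV}}{M_*}\right)^2\left(1-\frac{m^2}{M^2}\right)^{-2}.\ } \tag{20}$$

The prefactor is $(100\ {\rm MeV})^4/(6\mathcal N\gamma_\rho g_V^2\ {\rm GeV}^2)$. The corresponding reach in $G$ does not depend on the hadron masses.

## Results and Discussion

Table I gives sufficient values of $y_N$ and the resulting reach.

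**Table I.** Values of $y_N$, with $\bar S(y_N)$ in parentheses, and the $2\sigma$ reach in $B$ for $m=100$ MeV.

| | $N=3$ | $N=10$ | $N=30$ |
|---|---|---|---|
| $y_N$ for $M\le1$ GeV ($f=\phi$) | 2.9 (0.193) | 0.50 (0.461) | 0.19 (0.665) |
| $y_N$ for any $M\ge1$ GeV ($f=\psi$) | 4.0 (0.194) | 1.0 (0.457) | 0.46 (0.666) |
| $B$ for $M=0.5$ GeV | $1.2\times10^{-7}$ | $2.1\times10^{-8}$ | $7.9\times10^{-9}$ |
| $B$ for $M=1$ GeV | $2.8\times10^{-8}$ | $4.9\times10^{-9}$ | $1.9\times10^{-9}$ |
| $B$ for any $M\ge1$ GeV | $3.9\times10^{-8}$ | $9.8\times10^{-9}$ | $4.5\times10^{-9}$ |

Every entry, even for three events, lies below $4.7\times10^{-7}$, the best value in Ref. [2] over its whole parameter plane. The flux of Eq. (11) gives $N\simeq10$–15 in ten years, even with the effective volume frozen at its 1 EeV value. The End Matter gives this estimate and a caveat about the flux normalization.

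For $N=10$, the improvement is a factor of about 100 at $M=1$ GeV, and at least 48 for any heavier mediator. At $M=1$ GeV the reach is $1.8\times10^{-9}$ for $m_{\pi_D}=5$ MeV and $3.0\times10^{-8}$ for $m_{\pi_D}=10$ MeV. These are the pion masses at which the rho-only search performs best. For $M\ge1$ GeV, the reach stays below $4.7\times10^{-7}$ for every $m\le250$ MeV.

These numbers are conservative, since Eq. (19) moves each source closer and gives each event the least favorable energy. Equation (14) provides a direct comparison that needs no flux normalization. Suppose the rho-only test excludes $B_0$ in a bin that satisfies its energy condition. Then the full model with $B=B_0/\mathcal G$ absorbs at least as strongly in the bin shifted by $\lambda$. It is excluded if that bin holds as many events, with the same distribution in $E/\lambda$ and $z$. The best point of Ref. [2] then moves to $5\times10^{-9}$ for $M=5m$, and to $1\times10^{-9}$ for $M=10m$.

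For the actual flux these last two figures are estimates. The shifted bin should contain more events: $E\Phi_0$ falls by only a factor of about 7 between 0.3 and 10 EeV, while the array's $E^2\Phi$ sensitivity is near its best throughout that range [22]. Its sources, however, are somewhat nearer. Table I does not rely on this comparison.

The additional absorption cannot be removed by making the mediator heavy. A branching ratio of $4.7\times10^{-7}$ at $m=100$ MeV requires $G\simeq1.4\ {\rm GeV}^{-2}$. With $g_D\le2.5$ and $g_\nu\le g_D/5$, this forces $M<1$ GeV, so the pole lies within the range of the radio array. For the same reason, no perturbative model produces a branching ratio as large as our $N=10$ reach once $M\gtrsim2.5$ GeV. When $M\ge4m$, the deepest feature in the spectrum is set by the mediator and not by the rho. Reading it as the rho would give the wrong confinement scale.

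Our results have three limitations. First, we claim no improved reach for $M<4m$, and Eq. (20) is restricted to $m\le250$ MeV. Second, like Ref. [2], we treat the unabsorbed flux as known. An exclusion needs only an upper bound on that flux, but a discovery would have to distinguish absorption from a cutoff in the sources. Third, also like Ref. [2], we do not impose laboratory limits on $g_\nu$. These depend on how Eq. (1) is completed above the mediator scale and can be severe [23,24], so they must be checked in any specific model. At fixed masses and $g_D$, a hundredfold gain in $B$ lowers the required $g_\nu$ by a factor of ten.

## End Matter

**Optical-depth integrals.** A primitive of $\phi$ is

$$P_\phi(u)=\frac8{17}\ln\left[(1-u)^2+\frac{u^2}{16}\right]+\frac{64}{17}\arctan\frac{17u-16}{4}.$$

A primitive of $\psi$ is $P_\psi=u^2/2$ for $u\le32/17$, and $P_\psi=P_\phi-3.220$ above that point.

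The function $q$ is increasing. On the four intervals between the points $x_l=1+l/2$, it is therefore at least $q_l=1,\ 1.70,\ 2.23,\ 2.63$. Hence

$$I(u,z_j)\ge\frac1u\sum_{l=1}^{j}q_l\,[P_f(ux_l)-P_f(ux_{l-1})]. \tag{21}$$

**Table II.** The bounds $I^a_{ij}$ at $z_j=0.5,\ 1,\ 1.5,\ 2$. Each is the smaller of the two endpoint values of Eq. (21), rounded down.

| Half | $i$ | Range of $u_i$ | $f=\phi$ | $f=\psi$ |
|---|---|---|---|---|
| lower | 1 | 0.2–0.4 | 0.22, 0.92, 2.53, 5.84 | 0.12, 0.42, 0.92, 1.64 |
| lower | 2 | 0.264–0.528 | 0.36, 1.69, 5.32, 14.3 | 0.16, 0.55, 1.21, 2.17 |
| lower | 3 | 1.02–2.04 | 0.48, 0.89, 1.26, 1.58 | 0.48, 0.89, 1.26, 1.58 |
| upper | 1 | 0.4–0.8 | 0.99, 6.16, 13.7, 15.4 | 0.25, 0.84, 1.84, 3.29 |
| upper | 2 | 0.528–1.056 | 2.52, 5.35, 6.55, 7.48 | 0.33, 1.11, 2.43, 4.21 |
| upper | 3 | 2.04–4.08 | 0.14, 0.29, 0.43, 0.56 | 0.14, 0.29, 0.43, 0.56 |

As an example, take $f=\phi$ and $y=0.5$. In the lower half, the three eigenstates have survival bounds 0.448, 0.323 and 0.611, with mean 0.461. The upper half gives 0.393. Thus $\bar S=0.461<S_{10}$.

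**Source redshifts.** At $E=40$ EeV, Simpson's rule gives the following integrals of $w_E$:

| $z$ | 0–0.5 | 0.5–1 | 1–1.5 | 1.5–2 | above 2 |
|---|---|---|---|---|---|
| $\int w_E\,dx$ | 0.179 | 0.368 | 0.570 | 0.656 | 0.722 |

The cumulative fractions are 0.072, 0.219, 0.448 and 0.711. For $E<40$ EeV, the ratio $w_E/w_{40\,{\rm EeV}}$ increases with $x$, so all four fractions are smaller. The neutron component changes them by less than 0.002 above 2.5 EeV.

This establishes Eq. (12) for the bins used when $M\ge0.5$ GeV. For lighter mediators, Eq. (20) holds for any flux that satisfies Eq. (12).

**Event counts.** We use

$$\frac{dN}{d\ln E}=n_NV_{\rm eff}\,t\,\sigma_{\nu N}\,E\Phi_0,$$

with nucleon density $n_N=5.5\times10^{23}$ cm$^{-3}$, $t=10$ yr, and $\sigma_{\nu N}=7.84\times10^{-36}(E/{\rm GeV})^{0.363}$ cm$^2$ [25]. We fix $V_{\rm eff}=1600$ km$^3$ sr, the 1 EeV value quoted in Ref. [2], and ignore its growth with energy.

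| $E$ (EeV) | 2.5 | 5 | 10 | 20 | 40 |
|---|---|---|---|---|---|
| $\int w_E\,dx$ | 16.8 | 12.8 | 8.7 | 5.2 | 2.5 |
| $dN/d\ln E$ | 11.6 | 11.4 | 10.0 | 7.6 | 4.7 |

The bins 2.5–10 EeV and 10–40 EeV contain about 15 and 10 events, respectively.

Reference [2] states $L_\mu$ per steradian, and Eq. (11) uses it that way. The flux integral printed there has an additional factor $1/4\pi$, and we cannot tell from the text whether it was also applied. If it was, our counts fall by $4\pi$ and Table I describes a brighter flux than theirs. In that case no bin below 1 EeV would hold more than about two events, which seems hard to reconcile with the sensitivity they report. Equations (14)–(16) are independent of this question.
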